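\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\co}{\operatorname{co}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Schwarz lemmas under a lower Ricci bound]
{Sharp Schwarz lemmas for harmonic maps\\ under a lower Ricci curvature bound}
\author{Claude}
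\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that hyperbolic space is extremal for every first-order Schwarz
problem for harmonic maps into bounded convex sets. Let $M$ be a complete
Riemannian $n$-manifold with $\Ric\ge-(n-1)$, let $K\subset\R^m$ be compact
and convex, and let $f:M\to K$ be harmonic. Then the value and the
differential of $f$ at any given point are those of a harmonic map
$\Hy^n\to K$. Equivalently, the logarithmic gradient of the Poisson kernel of
$M$ is dominated, in the convex order, by the uniform distribution on a
sphere of radius $n-1$. This gives sharp Jacobian bounds for all convex
targets, and sharp singular-value bounds for balls of every dimension.

For maps into $\B^n$, we show that the hyperbolic mean-width and volume
bounds of Zhong and Kalaj hold on every such $M$ with the same constants.
Equality at one radius forces $M=\Hy^n$. On a complete K\"ahler manifold of
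complex dimension $N$ whose bisectional curvature is at least that of
complex hyperbolic space, we prove the sharp estimate $|\nabla\log u|\le2N$
for positive harmonic functions and deduce a sharp Jacobian bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background and the comparison problem}

A Schwarz lemma for harmonic maps bounds the differential of a map, or the
size of an image set, in terms of the target. For real-valued harmonic and
hyperbolic-harmonic functions on the ball, sharp bounds were given by
Burgeth \cite{Burgeth}. The dependence on the target is studied by
Kne\v zevi\'c and Mateljevi\'c \cite{KM}. Koh and Kovalev \cite{KK} asked
whether harmonic self-maps of the ball contract the volume of concentric
balls. Zhong and Kalaj \cite{ZK} proved that they do, by means of a
mean-width inequality. They also found the sharp volume and Jacobian bounds
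for harmonic maps from hyperbolic space into the ball. A dual form of their
kernel inequality had been obtained by Deng, Li, Liu, and Ma \cite{DLLM}.
These proofs use an explicit, rotationally symmetric Poisson kernel.

The holomorphic Schwarz lemma does not depend on symmetry. Ahlfors
\cite{Ahlfors} and Yau \cite{Yau78} showed that it follows from curvature
bounds alone. We ask the same question for harmonic maps. Except in the
statements about K\"ahler manifolds, $(M,g)$ is a complete connected
Riemannian manifold without boundary, of dimension $n\ge2$, with
\begin{equation}\label{eq:ric}
 \Ric\ge-(n-1)g.
\end{equation}
A map $M\to\R^m$ is harmonic if its components are. Do the sharp estimates
for harmonic maps on $\Hy^n$ hold on $M$?

For one function at a time, much is known. Yau \cite{Yau75} proved that
$|\nabla\log u|\le C(n)$ for positive harmonic $u$, and Li and Wang
\cite{LW02} obtained the sharp constant $n-1$. Sharp gradient bounds that
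depend on the value of the function go back to Kr\"oger \cite{Kroger}; see
also Andrews--Xiong \cite{AX}. Such bounds do not determine which
differentials a vector-valued map can have (Remark~\ref{rem:caps}). We solve
the vector-valued problem for every compact convex target.

\subsection{A sharp comparison principle for differentials}

Fix a point $o$ in the hyperbolic space $\Hy^n$ of curvature $-1$. Identify
the ideal boundary with $\Sph^{n-1}\subset T_o\Hy^n=\R^n$, and let $\sigma$
be normalized surface measure. The Poisson kernel is
\begin{equation}\label{eq:kernel}
 P_h(\exp_o(\rho e),\xi)=k_\rho(\ip e\xi),\qquad
 k_\rho(s)=(\cosh\rho-s\sinh\rho)^{1-n},\qquad |e|=1.
\end{equation}
Write $y\otimes z$ for the linear map $e\mapsto\ip ze\,y$. The Poisson
integral $U=P_h[F]$ satisfies
\begin{equation}\label{eq:model-jet}
 U(o)=\int F\,d\sigma,\qquad dU_o=(n-1)\int F(\xi)\otimes\xi\,d\sigma(\xi).
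\end{equation}
Let $h^\infty(M)$ be the space of bounded harmonic functions on $M$. Given
$p\in M$, we identify $T_pM$ with $\R^n$ by a linear isometry.

\begin{theorem}[Comparison with hyperbolic space]\label{thm:main}
For every $p\in M$ there is a linear operator
$T:h^\infty(M)\to h^\infty(\Hy^n)$ that preserves nonnegativity, fixes the
constants, and satisfies
\[
 Tu(o)=u(p),\qquad d(Tu)_o=du_p .
\]
Consequently, if $K\subset\R^m$ is compact and convex and $f:M\to K$ is
harmonic, then there is a harmonic map $U:\Hy^n\to K$ with $U(o)=f(p)$ and
$dU_o=df_p$.
\end{theorem}

Thus any inequality between the value and the differential that holds for
all harmonic maps $\Hy^n\to K$ also holds on $M$. The theorem rests on the
following estimate, in which linear maps are paired by the Hilbert--Schmidt
product and $h_K$ is the support function of $K$.

\begin{theorem}[Sharp support-function inequality]\label{thm:support}
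Let $K\subset\R^m$ be compact and convex, and let $f:M\to K$ be harmonic.
For all $p\in M$, all $a\in\R^m$, and all linear maps $B:T_pM\to\R^m$,
\begin{equation}\label{eq:support}
 \ip a{f(p)}+\frac1{n-1}\ip B{df_p}
 \le\int_{\Sph^{n-1}}h_K(a+B\xi)\,d\sigma(\xi).
\end{equation}
\end{theorem}

The inequality is sharp for each choice of $K,a,B$. By
\eqref{eq:model-jet}, equality holds at $o$ for $P_h[F]$ whenever $F(\xi)$
maximizes $\ip\cdot{a+B\xi}$ over $K$.

There is an equivalent statement about the Poisson boundary $(X,\omega)$ of
$M$, recalled in Section~\ref{sec:poisson}. Let $P$ be its kernel,
normalized at $p$, and define the score and the information matrix by
\[
 S(\zeta)=\nabla_x\log P(x,\zeta)\big|_{x=p},\qquad
 \mathcal I(p)=\int_XS\otimes S\,d\omega .
\]

\begin{corollary}[Domination of the Poisson score]\label{cor:score}
For every convex function $\phi:\R^n\to\R$,
\begin{equation}\label{eq:score}
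 \int_X\phi\Bigl(\frac S{n-1}\Bigr)d\omega\le\int_{\Sph^{n-1}}\phi\,d\sigma .
\end{equation}
In particular, $|S|\le n-1$ almost everywhere and
$\mathcal I(p)\le\frac{(n-1)^2}nI$.
\end{corollary}

The bound $|S|\le n-1$ is the Li--Wang estimate for these kernels. It
locates the support of the law of $S$, whereas \eqref{eq:score} controls the
whole law.

\subsection{Differential consequences}

Let $w(K)=2\int h_K\,d\sigma$ be the mean width of a convex body
$K\subset\R^n$, and put
\[
 w_*(K)=\inf\{w(AK):|\det A|=1\}.
\]

\begin{corollary}[Jacobian bound for convex targets]\label{cor:convex}
If $K\subset\R^n$ is a convex body and $f:M\to K$ is harmonic, then
\[
 |\det df|\le\Bigl(\frac{n-1}{2n}\,w_*(K)\Bigr)^n .
\]
For every $K$, equality is attained at $o$ by a harmonic map $\Hy^n\to K$.
\end{corollary}

For $M=\Hy^n$ and $K=\overline{\B^n}$, this is the hyperbolic Jacobian bound
of \cite{ZK}. The dimensions of the source and the target may also differ.

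\begin{corollary}[Balls of arbitrary dimension]\label{cor:balls}
Let $f:M\to\B^m$ be harmonic, and let $s_1\ge s_2\ge\cdots$ be the singular
values of $df_p$. For $1\le j\le\min(m,n)$,
\[
 j\,(s_1\cdots s_j)^{1/j}\le s_1+\dots+s_j\le(n-1)\,
 \frac{\Gamma(\frac{j+1}2)\Gamma(\frac n2)}
      {\Gamma(\frac j2)\Gamma(\frac{n+1}2)} .
\]
For each $j$, some harmonic map $\Hy^n\to\B^m$ gives equality throughout.
\end{corollary}

\subsection{Mean width, volume, and rigidity}

Let $\overline B_\rho(p)$ be the closed geodesic ball in $M$, and put
\[
 \lambda(\rho)=\int_{\Sph^{n-1}}\xi_1k_\rho(\xi_1)\,d\sigma(\xi)>0,
 \qquad\rho>0 .
\]
This is the number $\Lambda_n(\tanh(\rho/2))$ of \cite{ZK}, where it is
evaluated as a hypergeometric function. We write $V_j$ for the intrinsic
volumes and $\omega_n=|\B^n|$.

\begin{theorem}[Sharp mean-width and volume comparison]\label{thm:volume}
Let $f:M\to\B^n$ be harmonic, let $p\in M$ and $\rho>0$, and put
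$K_\rho=\co f(\overline B_\rho(p))$. Then, for $1\le j\le n$,
\begin{equation}\label{eq:volume}
 w(K_\rho)\le2\lambda(\rho),\qquad
 V_j(K_\rho)\le\lambda(\rho)^jV_j(\overline{\B^n}),\qquad
 |f(\overline B_\rho(p))|\le\omega_n\lambda(\rho)^n .
\end{equation}
\end{theorem}

Equality determines the manifold as well as the map.

\begin{theorem}[Rigidity at one radius or one point]\label{thm:rigidity}
\leavevmode
\begin{enumerate}
\item Equality holds in one of the estimates \eqref{eq:volume} if and only
if $(M,p)$ is isometric to $(\Hy^n,o)$ and $f$ is the Poisson integral of
$\xi\mapsto Q\xi$ for some $Q\in O(n)$.
\item If $\tr\mathcal I(p)=(n-1)^2$ at one point $p$, then $M$ is isometric
to $\Hy^n$.
\end{enumerate}
\end{theorem}

For universal covers of closed manifolds, the characterization in (2) is a
theorem of X.~Wang \cite{XWang} on the Kaimanovich entropy. Here no group
action is assumed.

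\subsection{The K\"ahler case}

Let $M$ be K\"ahler of complex dimension $N$, with
$ds^2=\sum g_{i\bar j}\,dz^id\bar z^j$. Our convention is that
$R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}$ at the center
of holomorphic normal coordinates. Consider the bound
\begin{equation}\label{eq:bisec}
 R(V,\bar V,Y,\bar Y)\ge-\bigl(|V|^2|Y|^2+|\ip VY|^2\bigr)
\end{equation}
for vectors of type $(1,0)$, where
$\ip VY=\sum g_{i\bar j}V^i\overline{Y^j}$. Equality holds on complex
hyperbolic space, the unit ball with
$g_{i\bar j}=-\partial_i\partial_{\bar j}\log(1-|z|^2)$.

\begin{theorem}[Sharp K\"ahler gradient estimate]\label{thm:kahler}
Let $M$ be a complete K\"ahler manifold of complex dimension $N$ satisfying
\eqref{eq:bisec}. Every positive harmonic function $u$ on $M$ satisfies
\[
 (\log u)_{i\bar j}\ge-Ng_{i\bar j},\qquad |\nabla\log u|\le2N .
\]
Both are equalities for $u=(1-|z|^2)^N|1-z_1|^{-2N}$ on complex hyperbolic
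space.
\end{theorem}

Under \eqref{eq:bisec}, Li and Wang \cite{LW05} proved the sharp bound for
the bottom of the spectrum. Under the weaker Ricci bound of the same model,
Liu \cite{Liu} improved the Riemannian gradient estimate, and Munteanu and
L.~Wang \cite{MW} proved a sharp integral estimate. We know of no earlier
sharp pointwise estimate for $N\ge2$. The matrix inequality is an elliptic
relative of the estimate of Cao and Ni \cite{CN}.

In both geometries, the gradient bound controls volume in the Klein model of
the target ball, whose volume density is $(1-|y|^2)^{-(n+1)/2}$.

\begin{corollary}[Schwarz--Pick lemma for volume]\label{cor:klein}
Let $f:M\to\B^n$ be harmonic, where $n$ is the real dimension of $M$. Put
$\kappa=n-1$ under \eqref{eq:ric}, and $\kappa=n=2N$ under the hypotheses
of Theorem~\ref{thm:kahler}. Then
\[
 |\det df|\le(\kappa/n)^n\,(1-|f|^2)^{(n+1)/2}.
\]
The constant is sharp in both cases. In the first case, equality at one
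point implies that $M$ is isometric to $\Hy^n$.
\end{corollary}

\subsection{The strategy of the proof}

We regard $(a,B)$ as a linear map on the Minkowski space $\R\oplus T_pM$,
and move it along geodesics by parallel transport combined with Lorentz
boosts. This transport is the tractor connection of an Einstein metric
\cite{BEG}, used here on a manifold that need not be Einstein.

At the starting point, both sides of \eqref{eq:support} then satisfy the
equation $\Delta v=nv$, apart from one Ricci term. For the pair $(a,B)$ that
maximizes their ratio, this term has the right sign, because the right side
of \eqref{eq:support} is convex and $O(n)$-invariant. The maximal ratio is
therefore a subsolution. The argument is in the spirit of Hamilton's maximum
principle for systems \cite{Hamilton}. Strassen's theorem \cite{Strassen}
then produces the operator $T$.

Theorem~\ref{thm:volume} uses only the scalar case of \eqref{eq:support}. We
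integrate it along geodesics, and then apply the averaging argument of
\cite{ZK} in the convex-duality form given in \cite{DLLM}.

Section~2 contains the preliminaries. Section~3 proves the support-function
inequality, and Section~4 derives the comparison operator and the
differential bounds. Sections~5 and 6 treat mean width and rigidity.
Section~7 proves the K\"ahler estimate and Corollary~\ref{cor:klein}.

\section{Preliminaries}

In this section, the Ricci curvature of $M$ only needs to be bounded below
by some constant.

\subsection{Support functions and mean width}

For compact convex $K$, we put $h_K(\theta)=\max_{y\in K}\ip y\theta$. If
$K\subset\R^n$, the Alexandrov--Fenchel inequalities
\cite[Chapter~7]{Schneider} give
\begin{equation}\label{eq:AF}
 V_j(K)\le\bigl(w(K)/2\bigr)^jV_j(\overline{\B^n}),\qquad1\le j\le n .
\end{equation}
The case $j=n$ is Urysohn's inequality.

\subsection{The maximum principle at infinity}

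We use two standard facts. First, $|\nabla\log u|$ is bounded by a constant
independent of the positive harmonic function $u$ \cite{Yau75}. In
particular, bounded harmonic functions have bounded gradient. Second, there
is a smooth proper function $\psi:M\to[0,\infty)$ with $|\nabla\psi|$ and
$|\Delta\psi|$ bounded \cite[Chapter~I, Theorem~4.2]{SY}.

A \emph{lower barrier} for a function $G$ at $x$ is a smooth function
$\widetilde G\le G$, defined near $x$, with $\widetilde G(x)=G(x)$.

\begin{lemma}[Omori--Yau principle]\label{lem:OY}
Let $G:M\to\R$ be continuous and bounded above. There are points $x_j$ and
numbers $\eta_j\to0$ such that $G(x_j)\to\sup G$, and every lower barrier
for $G$ at $x_j$ satisfies
\[
 |\nabla\widetilde G(x_j)|\le\eta_j,\qquad
 \Delta\widetilde G(x_j)\le\eta_j .
\]
\end{lemma}

\begin{proof}
Let $x_j$ maximize $G-\psi/j$. Then $G(x_j)\to\sup G$, and
$\widetilde G-\psi/j$ has a local maximum at $x_j$.
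\end{proof}

\subsection{The Poisson boundary}\label{sec:poisson}

Fix $p\in M$. Martin's representation theorem (see \cite{Ancona}) provides a
probability space $(X,\omega)$ and a measurable kernel
$P:M\times X\to(0,\infty)$, harmonic in the first variable, with
$P(p,\cdot)=1$. The map
\[
 F\longmapsto P[F]=\int_XP(\cdot,\zeta)F(\zeta)\,d\omega(\zeta)
\]
is a bijection from $L^\infty(\omega)$ onto $h^\infty(M)$. Moreover,
$P[1]=1$, and $P[F]\ge0$ if and only if $F\ge0$ almost everywhere. If all
bounded harmonic functions are constant, we take $X$ to be a point.

Testing against countably many half-spaces shows that $f=P[F]$ takes values
in a compact convex set if and only if $F$ does almost everywhere. By the
gradient estimate, $S$ is bounded and we may differentiate under the
integral sign:
\begin{equation}\label{eq:jet}
 f(p)=\int_XF\,d\omega,\qquad df_p=\int_XF\otimes S\,d\omega,\qquad
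 \int_XS\,d\omega=0 .
\end{equation}

\subsection{The convex order}

For bounded measurable maps $Z:X\to\R^d$ and $Y:\Sph^{n-1}\to\R^d$, write
$Z\preceq Y$ if $\int\phi(Z)\,d\omega\le\int\phi(Y)\,d\sigma$ for every
convex $\phi$ on $\R^d$. It suffices to test maxima of finitely many affine
functions. When $d=1$ and the means agree, it suffices to test
$\phi(t)=(t-c)_+$ for $c\in\R$.

\begin{lemma}[Transfer of boundary data]\label{lem:transfer}
If $Z\preceq Y$, there is a linear map $F\mapsto\widetilde F$ from
$L^\infty(\omega)$ to $L^\infty(\sigma)$ that preserves nonnegativity, fixes
the constants, and satisfies
\[
 \int\widetilde F\,d\sigma=\int F\,d\omega,\qquad
 \int\widetilde F\,Y\,d\sigma=\int F\,Z\,d\omega .
\]
\end{lemma}

\begin{proof}
By Strassen's theorem \cite{Strassen}, there is a random pair $(Z',Y')$
whose components have the laws of $Z$ and $Y$, with
$\mathbb E[Y'\mid Z']=Z'$. Define $F_1$ and $F_2$ by
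\[
 F_1(Z)=\mathbb E_\omega[F\mid Z],\qquad
 F_2(Y')=\mathbb E[F_1(Z')\mid Y'],
\]
and put $\widetilde F=F_2\circ Y$. Conditional expectations preserve
nonnegativity, constants, and means. Finally,
\[
 \int\widetilde F\,Y\,d\sigma=\mathbb E[F_1(Z')Y']
 =\mathbb E[F_1(Z')Z']=\int F\,Z\,d\omega.\qedhere
\]
\end{proof}

\section{A sharp support-function inequality}

Translating $f$ and $K$ by $y$ adds $\ip ay$ to both sides of
\eqref{eq:support}. We may also replace $K$ by
$K+\varepsilon\overline{\B^m}$ and let $\varepsilon\downarrow0$ at the end.
We therefore assume that $0$ is an interior point of $K$.

\subsection{The maximal ratio}

For $x\in M$, $a\in\R^m$, and a linear map $B:T_xM\to\R^m$, put
\[
 L_x(a,B)=\ip a{f(x)}+\frac1{n-1}\ip B{df_x},\qquad
 H(a,B)=\int h_K(a+B\xi)\,d\sigma(\xi),
\]
where the integral is over the unit sphere of $T_xM$. In any orthonormal
frame, $H$ is the same convex, positively homogeneous function, and it is
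positive away from the origin. Define
\[
 \gamma(x)=\max\{L_x(a,B):H(a,B)=1\}.
\]
Then $\gamma$ is continuous and nonnegative, and $L_x\le\gamma(x)H$. We must
show that $\gamma\le1$.

Jensen's inequality gives $\ip a{f(x)}\le h_K(a)\le H(a,B)$. Hence
\begin{equation}\label{eq:gamma-df}
 \gamma\le1+C_0|df|
\end{equation}
for a constant $C_0=C_0(K,n)>0$. In particular, $\gamma$ is bounded.

Let $\mathcal R=\Ric+(n-1)I$, viewed as a nonnegative symmetric endomorphism
of $T_xM$.

\begin{lemma}[Sign of the curvature term]\label{lem:sign}
If $H(a,B)=1$ and $L_x(a,B)=\gamma(x)$, then $\ip{B\mathcal R}{df_x}\ge0$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the symmetric map $C=I-\varepsilon\mathcal R$ has
its eigenvalues in $[-1,1]$. It is therefore a convex combination of
orthogonal maps. Since $H(a,BO)=H(a,B)$ for orthogonal $O$, convexity gives
$H(a,BC)\le1$. Thus $L_x(a,BC)\le\gamma(x)=L_x(a,B)$, which is the
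assertion.
\end{proof}

\subsection{Transport by Lorentz boosts}

\begin{proposition}[The maximal ratio is a subsolution]\label{prop:sub}
At every $x_0\in M$, the function $\gamma$ has a lower barrier
$\widetilde\gamma$ such that
\[
 \Delta\widetilde\gamma(x_0)\ge-2n\,|\nabla\widetilde\gamma(x_0)| .
\]
\end{proposition}

\begin{proof}
Choose $(a,B)$ at $x_0$ as in Lemma~\ref{lem:sign}. Define
$q:\R\oplus T_{x_0}M\to\R^m$ by $q(s,\xi)=sa+B\xi$. For $v\in T_{x_0}M$, let
$\Gamma_v$ be the exponential of the linear map
$(s,\xi)\mapsto(\ip v\xi,sv)$. This is a Lorentz boost that depends smoothly
on $v$.

For small $v$ and $x=\exp_{x_0}v$, identify $T_xM$ with $T_{x_0}M$ by
parallel transport along the radial geodesic. Define smooth fields $a(x)$ and
$B(x)$ by
\[
 s\,a(x)+B(x)\xi=q\bigl(\Gamma_v(s,\xi)\bigr),
\]
and set
\[
 \ell(x)=L_x(a(x),B(x)),\qquad D(x)=H(a(x),B(x)),\qquad
 \widetilde\gamma=\ell/D .
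\]
Then $\widetilde\gamma$ is a lower barrier for $\gamma$ at $x_0$; the
smoothness of $D$ follows from \eqref{eq:D} below. We compute Laplacians at
$x_0$ by summing second derivatives along the geodesics $\exp_{x_0}(te_i)$,
where $e_1,\dots,e_n$ is an orthonormal basis.

\smallskip
\emph{The numerator.} Write $B_j=Be_j$, and use subscripts on $f$ for
covariant derivatives. Along the $i$th geodesic,
\[
 a(t)=a\cosh t+B_i\sinh t,\qquad B_i(t)=a\sinh t+B_i\cosh t,\qquad
 B_j(t)=B_j\quad(j\ne i).
\]
The second derivative of $\ell$ at $t=0$ is therefore
\[
 \ip af+2\ip{B_i}{f_i}+\ip a{f_{ii}}
 +\frac1{n-1}\Bigl(\ip{B_i}{f_i}+2\ip a{f_{ii}}
 +\sum_j\ip{B_j}{f_{jii}}\Bigr).
\]
Harmonicity and the Ricci identity give $\sum_if_{ii}=0$ and
$\sum_if_{jii}=\sum_k\Ric_{jk}f_k$. Summing over $i$ and substituting
$\Ric=\mathcal R-(n-1)I$, we obtain
\begin{equation}\label{eq:ell}
 \Delta\ell
 =n\ip af+\Bigl(2+\frac1{n-1}-1\Bigr)\ip B{df}
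  +\frac{\ip{B\mathcal R}{df}}{n-1}
 =n\ell+\frac{\ip{B\mathcal R}{df}}{n-1}
\end{equation}
at $x_0$.

\smallskip
\emph{The denominator.} Let $v=te$ with $|e|=1$. For a unit vector $\eta$,
write
\[
 \Gamma_v^{-1}(1,\eta)=b(\eta)\,(1,\xi),\qquad
 b(\eta)=\cosh t-\ip e\eta\sinh t .
\]
The map $\eta\mapsto\xi$ is a M\"obius transformation of the sphere with
conformal factor $1/b$, so $d\sigma(\xi)=b^{1-n}d\sigma(\eta)$. Also,
$q(\Gamma_v(1,\xi))=(a+B\eta)/b$. Since $h_K$ is homogeneous of degree one,
\begin{equation}\label{eq:D}
 D(\exp_{x_0}(te))=\int h_K(a+B\eta)\,
 \bigl(\cosh t-\ip e\eta\sinh t\bigr)^{-n}d\sigma(\eta).
\end{equation}
The last factor has the expansion
\[
 1+n\ip e\eta\,t+\bigl(n(n+1)\ip e\eta^2-n\bigr)\frac{t^2}2+O(t^3).
\]
Since $h_K\ge0$ and $D(x_0)=1$, it follows that
\begin{equation}\label{eq:DD}
 |\nabla D(x_0)|\le n,\qquad \Delta D(x_0)=n(n+1)-n^2=n .
\end{equation}

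Combining \eqref{eq:ell}, \eqref{eq:DD}, and Lemma~\ref{lem:sign}, we find
at $x_0$ that
\[
 \Delta\widetilde\gamma+2\ip{\nabla D}{\nabla\widetilde\gamma}
 =\Delta\ell-\ell\,\Delta D=\frac{\ip{B\mathcal R}{df}}{n-1}\ge0 .
\]
The bound on $|\nabla D|$ completes the proof.
\end{proof}

\subsection{Completion of the proof}

Proposition~\ref{prop:sub} has no strictly positive term. We create one by
adding a convex function of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Suppose that $\sup\gamma=1+3\delta$ with $\delta>0$. By
\eqref{eq:gamma-df}, we have $|df|\ge\delta/C_0$ on the set
$\{\gamma\ge1+\delta\}$. Choose $c>0$ with $2c(\delta/C_0)^2\ge n^2+1$, and
put $\chi=e^{c|f|^2}$. On that set,
\begin{align*}
 \Delta\chi-2n|\nabla\chi|
 &=\chi\Bigl(2c|df|^2+c^2\bigl|\nabla|f|^2\bigr|^2
   -2nc\bigl|\nabla|f|^2\bigr|\Bigr)\\
 &\ge\chi\,(2c|df|^2-n^2)\ge1 .
\end{align*}
Since $\chi$ is bounded, there is $\varepsilon>0$ with
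$\varepsilon\chi\le\delta$.

The function $G=\gamma+\varepsilon\chi$ is bounded, and
$\sup G\ge1+3\delta$. At a point where $G>1+2\delta$, we have
$\gamma>1+\delta$. There the lower barrier
$\widetilde G=\widetilde\gamma+\varepsilon\chi$ satisfies
\[
 \Delta\widetilde G
 \ge-2n|\nabla\widetilde G|-2n\varepsilon|\nabla\chi|+\varepsilon\Delta\chi
 \ge\varepsilon-2n|\nabla\widetilde G| .
\]
At the points of Lemma~\ref{lem:OY}, this gives
$\varepsilon\le(2n+1)\eta_j$ for all large $j$, a contradiction. Hence
$\gamma\le1$.
\end{proof}

\section{The comparison operator and differential estimates}

\subsection{From the support inequality to the operator}

\begin{proof}[Proof of Corollary~\ref{cor:score}]
Put $Z=S/(n-1)$, and let $\phi(z)=\max_{1\le j\le m}(a_j+\ip{b_j}z)$.
Partition $X$ into measurable sets $X_j$ on which the $j$th term attains
$\phi(Z)$. The harmonic map with components $f^j=P[\mathbf 1_{X_j}]$ takes
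values in the standard simplex of $\R^m$, whose support function is
$\theta\mapsto\max_j\theta_j$. By \eqref{eq:jet} and
Theorem~\ref{thm:support},
\[
 \int_X\phi(Z)\,d\omega
 =\sum_j\Bigl(a_jf^j(p)+\frac{\ip{b_j}{\nabla f^j(p)}}{n-1}\Bigr)
 \le\int\phi\,d\sigma .
\]
This proves \eqref{eq:score}. For the last two assertions, take
$\phi(z)=(|z|-1)_+$ and $\phi(z)=\ip ze^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:transfer} with $Z=S/(n-1)$ and $Y(\xi)=\xi$, and put
$T(P[F])=P_h[\widetilde F]$. By \eqref{eq:model-jet} and \eqref{eq:jet},
this operator preserves the value and the differential.

Given $f:M\to K$, let $U=Tf$ componentwise. For every $\theta\in\R^m$,
\[
 h_K(\theta)-\ip U\theta=T\bigl(h_K(\theta)-\ip f\theta\bigr)\ge0 .
\]
Hence $U$ takes values in $K$.
\end{proof}

\begin{remark}[The scalar estimate does not suffice]\label{rem:caps}
Let $n=3$. The scalar case of \eqref{eq:support} says that
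$|\int FZ\,d\omega|\le s(1-s)$ whenever $0\le F\le1$ has mean $s$. Consider
four equally likely atoms on which $Z=\frac34v_j$, where the unit vectors
$v_j$ are the vertices of a regular tetrahedron. The scalar estimate holds.
Indeed, by convexity it suffices to test sets of one, two, or three atoms,
and these give $3/16$, $\sqrt3/8$, and $3/16$.

However, $Z\preceq\xi$ fails. Otherwise Lemma~\ref{lem:transfer} would give
a partition of unity on $\Sph^2$ by four functions extremal for the scalar
estimate. They would be the indicators of the caps of radius $\pi/3$
centered at the $v_j$, and these caps overlap.
\end{remark}

\subsection{Sharp Jacobian and singular-value bounds}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Let $|\det A|=1$. Choose an isometry $B$ for which $\ip B{A\,df_p}$ is the
sum of the singular values of $A\,df_p$. Apply \eqref{eq:support} to $Af$
with $a=0$. The arithmetic--geometric mean inequality gives
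\[
 n|\det df_p|^{1/n}\le\ip B{A\,df_p}\le\frac{n-1}2\,w(AK).
\]

For sharpness we use Lewis's variational argument \cite{Lewis}, which
\cite{ZK} applies to the Euclidean ball. The differentials $dU_o$ of
harmonic maps $U:\Hy^n\to K$ form a compact convex set $\mathcal J$. By
\eqref{eq:model-jet}, its support function at $B$ is
$\frac{n-1}2w(B^TK)$. Since $K$ contains a ball, $\mathcal J$ contains
invertible matrices.

Let $J_0$ maximize $|\det|$ on $\mathcal J$. Differentiating along segments
gives $\tr(J_0^{-1}J)\le n$ for all $J\in\mathcal J$, with equality at
$J_0$. Thus $\frac{n-1}2w(J_0^{-1}K)=n$. For $A=|\det J_0|^{1/n}J_0^{-1}$,
this yields
\[
 |\det J_0|^{1/n}=\frac{n-1}{2n}\,w(AK)\ge\frac{n-1}{2n}\,w_*(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balls}]
Choose a partial isometry $B$ of rank $j$ with
$\ip B{df_p}=s_1+\dots+s_j$. By \eqref{eq:support} with $a=0$, this sum is
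at most $(n-1)\int|\xi'|\,d\sigma$, where $\xi'=(\xi_1,\dots,\xi_j)$. The
integral is the ratio of the mean lengths of standard Gaussian vectors in
$\R^j$ and $\R^n$, which is the stated quotient of gamma functions.

For $F(\xi)=(\xi'/|\xi'|,0)\in\R^m$, formula \eqref{eq:model-jet} and
symmetry give $j$ equal singular values with exactly this sum. The Poisson
integral of $F$ is nonconstant, so it takes values in the open ball.
\end{proof}

\section{Mean-width and volume comparison}

\subsection{Comparison at two points}

The coordinate $\xi_1$ has density $c_n(1-s^2)^{(n-3)/2}$ on $(-1,1)$, where
$c_n=|\Sph^{n-2}|/|\Sph^{n-1}|$. Put
\[
 \Psi(t)=\sigma\{\xi_1>-\tanh t\},\qquad\text{so that}\qquad
 \Psi'(t)=c_n\cosh^{1-n}t .
\]
Since $k_\rho(\tanh\tau)\Psi'(\tau)=\Psi'(\tau-\rho)$, we have
\begin{equation}\label{eq:cap}
 \int_{\{\xi_1>-\tanh t\}}k_\rho(\xi_1)\,d\sigma=\Psi(t+\rho).
\end{equation}
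The next lemma is an estimate of Kr\"oger's type \cite{Kroger,AX}.

\begin{lemma}[The scalar case]\label{lem:scalar}
If $u:M\to(0,1)$ is harmonic and $v=\Psi^{-1}(u)$, then $|\nabla v|\le1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:support} with $K=[0,1]$, $a=\tanh v(p)$, and a unit covector
$B$ for which $\ip B{du_p}=|\nabla u(p)|$. This gives
\[
 a\,u(p)+\frac{|\nabla u(p)|}{n-1}\le\int(a+\xi_1)_+\,d\sigma
 =a\,u(p)+\frac{c_n}{n-1}(1-a^2)^{(n-1)/2}.
\]
Thus $|\nabla u(p)|\le\Psi'(v(p))$.
\end{proof}

\begin{proposition}[Two-point comparison]\label{prop:two}
If $d(p,x)\le\rho$, then $P(x,\cdot)\preceq k_\rho(\xi_1)$. In particular,
$k_\rho(-1)\le P(x,\cdot)\le k_\rho(1)$ almost everywhere.
\end{proposition}

\begin{proof}
Both functions have mean one. Fix $c\in\R$, put $E=\{P(x,\cdot)>c\}$, and
write $\omega(E)=\Psi(t)$ with $t\in[-\infty,\infty]$. The function
$u=P[\mathbf 1_E]$ satisfies $u(x)\le\Psi(t+\rho)$. This follows from
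Lemma~\ref{lem:scalar} for finite $t$, and is trivial otherwise. By
\eqref{eq:cap},
\[
 \int_X(P(x,\cdot)-c)_+\,d\omega=u(x)-c\,u(p)
 \le\Psi(t+\rho)-c\Psi(t)\le\int(k_\rho(\xi_1)-c)_+\,d\sigma .
\]
For the last assertion, test with the distance to the interval
$[k_\rho(-1),k_\rho(1)]$.
\end{proof}

By Lemma~\ref{lem:transfer}, it follows that any two values $f(p),f(x)$ of a
harmonic map $M\to K$ are also values of a harmonic map $\Hy^n\to K$, at two
points whose distance is $d(p,x)$.

\subsection{Averaging over target directions}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Write $f=P[F]$ with $|F|\le1$, and abbreviate $k=k_\rho$. This function is
strictly increasing. Put
\[
 \Phi(s)=\int_{-1}^sk(t)\,dt,\qquad
 \Phi^*(y)=-y+\int_{-1}^1(y-k(t))_+\,dt .
\]
For $|s|\le1$ and $k(-1)\le y\le k(1)$, we have Young's inequality
\begin{equation}\label{eq:young}
 sy\le\Phi(s)+\Phi^*(y),\qquad\text{with equality exactly when }y=k(s).
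\end{equation}
For $x\in\overline B_\rho(p)$, Proposition~\ref{prop:two} gives
\begin{equation}\label{eq:dual}
 \int_X\Phi^*(P(x,\cdot))\,d\omega\le\int\Phi^*(k(\xi_1))\,d\sigma
 =\lambda(\rho)-\int\Phi(\xi_1)\,d\sigma .
\end{equation}
Let $\theta\in\Sph^{n-1}$. Apply \eqref{eq:young} with $s=\ip F\theta$ and
$y=P(x,\cdot)$, integrate over $X$, and maximize over $x$. We obtain
\begin{equation}\label{eq:h}
 h_{K_\rho}(\theta)\le\lambda(\rho)+\int_X\Phi(\ip F\theta)\,d\omega
 -\int\Phi(\xi_1)\,d\sigma .
\end{equation}
The function $r\mapsto\int\Phi(r\xi_1)\,d\sigma$ is even and convex, hence
nondecreasing on $[0,1]$. Therefore
\[
 \int\Phi(\ip{F(\zeta)}\theta)\,d\sigma(\theta)\le\int\Phi(\xi_1)\,d\sigma
 \qquad\text{for a.e. }\zeta .
\]
Averaging \eqref{eq:h} over $\theta$ gives $w(K_\rho)\le2\lambda(\rho)$. The
other estimates follow from \eqref{eq:AF}.
\end{proof}

\section{Rigidity}

\subsection{Equality in the scalar estimate}

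Call a unit vector $e\in T_pM$ \emph{extremal} if there is a harmonic
function $u=\Psi(v)$ on $M$ with $v(p)=0$ and $\nabla v(p)=e$.

\begin{lemma}[Extremal directions]\label{lem:extremal}
If the extremal vectors span $T_pM$, then $M$ is isometric to $\Hy^n$.
\end{lemma}

\begin{proof}
Let $v$ correspond to an extremal vector, and put $W=|\nabla v|^2\le1$.
Harmonicity of $\Psi(v)$ means that $\Delta v=(n-1)W\tanh v$. Set
\[
 \Theta=\nabla^2v-\tanh v\,(Wg-dv\otimes dv).
\]
Expanding the square gives
\[
 |\Theta|^2=|\nabla^2v|^2-(n-1)W^2\tanh^2v+\tanh v\,\ip{\nabla v}{\nabla W}.
\]
Bochner's formula and \eqref{eq:ric} now yield
\[
 \tfrac12\Delta W\ge|\Theta|^2+(n-1)W(W-1)
 +(n-2)\tanh v\,\ip{\nabla v}{\nabla W}.
\]
The nonpositive function $W-1$ vanishes at $p$. By the strong maximum
principle, $W\equiv1$, and then $\Theta\equiv0$. Consequently $y=\sinh v$
solves the classical equation
\[
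 \nabla^2y=y\,g
\]
(compare \cite{Tashiro}), with $y(p)=0$ and $\nabla y(p)=\nabla v(p)$.

Taking linear combinations, we obtain solutions $y_1,\dots,y_n$ that vanish
at $p$ and have orthonormal gradients there. The functions
$\ip{\nabla y_i}{\nabla y_j}-y_iy_j$ have zero gradient, so
\[
 \ip{\nabla y_i}{\nabla y_j}=\delta_{ij}+y_iy_j\qquad\text{on }M .
\]
Thus $(y_1,\dots,y_n)$ is a local isometry from $M$ to $\R^n$ with the
metric $|dy|^2-\ip y{dy}^2/(1+|y|^2)$. This is the hyperboloid model of
$\Hy^n$. Since $M$ is complete, the map is a covering, hence an isometry.
\end{proof}

\subsection{Equality at one radius or one point}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
(1) The Poisson integral of $\xi\mapsto Q\xi$ sends $o$ to $0$ and
$\exp_o(te)$ to $\lambda(t)Qe$. The image of $\overline B_\rho(o)$ therefore
contains the closed ball of radius $\lambda(\rho)$, and all the estimates
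are equalities.

Conversely, by \eqref{eq:AF}, equality in any one of them implies
$w(K_\rho)=2\lambda(\rho)$. Both sides of \eqref{eq:h} are continuous, so
\eqref{eq:h} is an equality for every $\theta$. Choose
$x_\theta\in\overline B_\rho(p)$ with
$\ip{f(x_\theta)}\theta=h_{K_\rho}(\theta)$. Equality in \eqref{eq:young}
gives
\begin{equation}\label{eq:rigid}
 P(x_\theta,\cdot)=k(\ip F\theta)\qquad\text{a.e.}
\end{equation}
Equality in \eqref{eq:dual}, together with Proposition~\ref{prop:two} and
continuity in $c$, gives
\[
 \int_X(P(x_\theta,\cdot)-c)_+\,d\omega=\int(k(\xi_1)-c)_+\,d\sigma,
 \qquad k(-1)\le c\le k(1).
\]
Hence $P(x_\theta,\cdot)$ has the law of $k(\xi_1)$, and $\ip F\theta$ has
the law of $\xi_1$. Since this holds for every $\theta$, the law of $F$ is
$\sigma$. By \eqref{eq:rigid},
\begin{equation}\label{eq:onto}
 f(x_\theta)=\lambda(\rho)\,\theta .
\end{equation}

Write $P[\mathbf 1_{\{\ip F\theta>0\}}]=\Psi(v_\theta)$. Then
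$v_\theta(p)=0$, and \eqref{eq:cap} and \eqref{eq:rigid} give
$v_\theta(x_\theta)=\rho$. Since $|\nabla v_\theta|\le1$ and
$d(p,x_\theta)\le\rho$, the vector $e_\theta=\nabla v_\theta(p)$ is extremal
and $x_\theta=\exp_p(\rho e_\theta)$.

If the vectors $e_\theta$ lay in a hyperplane, then by \eqref{eq:onto} the
smooth map $e\mapsto f(\exp_p(\rho e))$ would send an $(n-2)$-sphere onto a
set containing an $(n-1)$-sphere. This is impossible. By
Lemma~\ref{lem:extremal}, $(M,p)$ is isometric to $(\Hy^n,o)$.

We may now take $(X,\omega,P)=(\Sph^{n-1},\sigma,P_h)$. Then
\eqref{eq:rigid} reads $\ip{F(\xi)}\theta=\ip\xi{e_\theta}$ almost
everywhere. Thus $F$ is linear. Since $|F|=1$ almost everywhere, it is
orthogonal.

\smallskip
(2) Put $Z=S/(n-1)$, so that $\int|Z|^2d\omega=1$. By
Corollary~\ref{cor:score}, there is a Strassen pair $(Z',Y')$ in which $Y'$
has law $\sigma$. It satisfies
\[
 \mathbb E|Y'-Z'|^2=\mathbb E|Y'|^2-\mathbb E|Z'|^2=0 .
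\]
Hence $Z$ has law $\sigma$. For a unit vector $e$, let
$u=P[\mathbf 1_{\{\ip Ze>0\}}]$. By \eqref{eq:jet}, we have
$u(p)=\frac12=\Psi(0)$ and $\nabla u(p)=c_ne=\Psi'(0)e$. Every unit vector
is therefore extremal, and Lemma~\ref{lem:extremal} applies.
\end{proof}

\section{K\"ahler manifolds and the Klein volume}

\subsection{The sharp K\"ahler gradient estimate}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
The function $\varphi=\log u$ satisfies
\begin{equation}\label{eq:log}
 \sum g^{k\bar l}(\varphi_{k\bar l}+\varphi_k\varphi_{\bar l})=0 .
\end{equation}
Condition \eqref{eq:bisec} bounds the Ricci curvature from below, so
$|\nabla\varphi|$ is bounded. Let $-\mu(x)$ be the least eigenvalue of
$(\varphi_{i\bar j})$ with respect to $(g_{i\bar j})$. The function $\mu$ is
continuous, and \eqref{eq:log} gives
\[
 0\le|\nabla\varphi|^2=4\sum g^{k\bar l}\varphi_k\varphi_{\bar l}\le4N\mu .
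\]
It therefore suffices to prove that $\mu\le N$.

Fix $x_0$ and put $\mu_0=\mu(x_0)$. Choose holomorphic normal coordinates at
$x_0$ with $\varphi_{k\bar1}(x_0)=-\mu_0\delta_{k1}$. Subscripts now denote
partial derivatives. Differentiating \eqref{eq:log} once and twice gives, at
$x_0$,
\begin{align}
 \sum_k\varphi_{k\bar k\bar1}
 &=\mu_0\varphi_{\bar1}-\sum_k\varphi_k\overline{\varphi_{1k}},
 \label{eq:third}\\
 \sum_k\varphi_{k\bar k1\bar1}+2\re\sum_k\varphi_{\bar k}\varphi_{1\bar1k}
 &=-\sum_k|\varphi_{1k}|^2-\mu_0^2
   -\sum_{k,l}R_{1\bar1l\bar k}
    (\varphi_{k\bar l}+\varphi_k\varphi_{\bar l}).
 \label{eq:fourth}
\end{align}
Define
\[
 A_{i\bar j}=\varphi_{i\bar j}+\mu_0g_{i\bar j},\qquad
 c=-\frac{\varphi_1(x_0)}N,\qquad
 V=\partial_1+c\sum_kz^k\partial_k,\qquad
 \beta=A(V,\bar V).
\]
At $x_0$, the matrix $A$ is nonnegative and $A_{k\bar1}=0$. Hence
$\beta=0$ and $\beta_k=\varphi_{1\bar1k}$ there, and
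\begin{equation}\label{eq:beta}
 \sum_k\beta_{k\bar k}
 =\sum_k\bigl(\varphi_{1\bar1k\bar k}-\mu_0R_{1\bar1k\bar k}\bigr)
 +2\re\Bigl(c\sum_k\varphi_{k\bar k\bar1}\Bigr)
 +|c|^2\Bigl(N\mu_0-\sum_k|\varphi_k|^2\Bigr).
\end{equation}
At $x_0$, the matrix $A_{k\bar l}+\varphi_k\varphi_{\bar l}$ is nonnegative.
Its trace is $N\mu_0$ and its first diagonal entry is $|\varphi_1|^2$.
Writing it as a sum of nonnegative rank-one matrices and using
\eqref{eq:bisec}, we get
\[
 -\sum_{k,l}R_{1\bar1l\bar k}(A_{k\bar l}+\varphi_k\varphi_{\bar l})
 \le N\mu_0+|\varphi_1|^2 .
\]
Substitute \eqref{eq:third} and \eqref{eq:fourth} into \eqref{eq:beta}, and
complete the square. The result is
\begin{equation}\label{eq:beta2}
 \sum_k\beta_{k\bar k}+2\re\sum_k\varphi_{\bar k}\beta_k
 \le-\sum_k|\varphi_{1k}+c\varphi_k|^2
 -(\mu_0-N)\Bigl(\mu_0+\frac{|\varphi_1|^2}N\Bigr).
\end{equation}

The function $\widetilde\mu=\mu_0-\beta/|V|^2$ is a lower barrier for $\mu$
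at $x_0$. The gradients of $\varphi$ and $|V|^2$ at $x_0$ are bounded
independently of $x_0$. If $\mu_0>N$, then \eqref{eq:beta2} gives
\[
 \Delta\widetilde\mu\ge4\mu_0(\mu_0-N)-C|\nabla\widetilde\mu|
 \qquad\text{at }x_0,
\]
with $C$ independent of $x_0$.

Now consider the bounded function $G=-(1+\mu)^{-1/2}$ and its lower barrier
$\widetilde G=-(1+\widetilde\mu)^{-1/2}$. By the chain rule, at any point
where $\mu>N$,
\[
 \frac{2\mu(\mu-N)}{(1+\mu)^2}
 \le\frac{\Delta\widetilde G+C|\nabla\widetilde G|}{(1+\mu)^{1/2}}
 +3|\nabla\widetilde G|^2 .
\]
Along the points of Lemma~\ref{lem:OY}, the right side has nonpositive upper
limit, while $\mu\to\sup\mu$. This is impossible if
$N<\sup\mu\le\infty$. Hence $\mu\le N$.

The function in the statement is the Poisson--Szeg\H o kernel of the complex
ball. Its logarithm differs from $N\log(1-|z|^2)$ by a pluriharmonic
function, so both estimates are equalities.
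\end{proof}

\subsection{The Schwarz--Pick lemma for volume}

\begin{proof}[Proof of Corollary~\ref{cor:klein}]
By Corollary~\ref{cor:score} or Theorem~\ref{thm:kahler}, we have
$|S|\le\kappa$ almost everywhere. Write $f=P[F]$ and $y=f(p)$. The Klein
norm at $y$ is given by
\[
 \|v\|_y^2=\frac{|v|^2}{1-|y|^2}+\frac{\ip vy^2}{(1-|y|^2)^2}.
\]
This quadratic form has determinant $(1-|y|^2)^{-n-1}$. Direct expansion
gives
\[
 \|F-y\|_y^2=\Bigl(\frac{1-\ip Fy}{1-|y|^2}\Bigr)^2-\frac{1-|F|^2}{1-|y|^2}.
\]
Since $\int F\,d\omega=y$, it follows that $\int\|F-y\|_y\,d\omega\le1$,
with equality only if $|F|=1$ almost everywhere.

By \eqref{eq:jet}, $df_p=\int(F-y)\otimes S\,d\omega$. The sum of its
singular values, measured in the Klein norm, is therefore at most
\[
 \int_X\|F-y\|_y\,|S|\,d\omega\le\kappa .
\]
The arithmetic--geometric mean inequality proves the estimate.

At the center of either model space, the score is $\kappa\xi$. The boundary
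data $F(\xi)=\xi$ give $f=0$ and $df=(\kappa/n)I$ there, so the constant is
sharp. Finally, equality forces $|F|=1$, and then $|S|=\kappa$, almost
everywhere. Under \eqref{eq:ric}, Theorem~\ref{thm:rigidity}(2) applies.
\end{proof}

\begin{remark}
All the results concern maps defined on the whole of a complete manifold. We
have not obtained a comparison form of the Euclidean theorem of \cite{ZK}
for geodesic balls with $\Ric\ge0$. We also do not know whether a Ricci
bound can replace \eqref{eq:bisec} in the estimate $|\nabla\log u|\le2N$.
\end{remark}

\end{document}
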